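\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bin}{\mathcal{B}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Csf}{\mathsf{C}}
\newcommand{\Dsf}{\mathsf{D}}
\newcommand{\Esf}{\mathsf{E}}
\newcommand{\Fsf}{\mathsf{F}}
\newcommand{\Gsf}{\mathsf{G}}
\DeclareMathOperator{\LG}{LGr}
\DeclareMathOperator{\Gr}{Gr}
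\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title[Lowest degree invariant PDEs: a proof by hand]{Lowest degree invariant 2nd order PDEs over adjoint varieties: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky, Gutt, Manno and Moreno determined the lowest degree of an invariant second order PDE over the adjoint variety of a simple Lie algebra, using a computer in types $\Esf_6$, $\Esf_7$, $\Esf_8$ and $\Fsf_4$. We give a short proof of their theorem with no machine computation. Invariant quadrics are counted on the Dynkin diagram, types $\Bsf$ and $\Dsf$ reduce to binary forms, and type $\Fsf_4$ reduces to plane quartics and a congruence modulo $5$. The same argument proves the conjectured uniqueness in type $\Dsf$ and supplies the missing count in type $\Bsf$.
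\end{abstract}

\maketitle

\noindent\textbf{Keywords:} adjoint variety, Lagrangian Grassmannian, second order PDEs, Weyl denominator formula, binary forms, hyperdeterminant

\medskip\noindent\textbf{MSC 2020:} 35A30, 53D10, 17B10, 14M15, 13A50

\section{Introduction}

\subsection{Starting point}
A complex simple Lie group acts on its adjoint variety by contact transformations, and hence on the scalar second order PDEs over that variety. One would like to know the simplest equations that it preserves. Alekseevsky, Gutt, Manno and Moreno \cite{AGMM} measured simplicity by the degree in the minors of the Hessian. They found the least possible degree for every group and, in most cases, the number of equations attaining it. Our purpose is to give a proof of their theorem that can be checked on paper.

\subsection{Context}
A uniform construction of invariant equations, usually of high degree, is due to D.~The \cite{The}. In \cite{AGMM} the classical types are treated by decomposing the Pl\"ucker space and evaluating explicit invariants. The four large exceptional types rest on two computer programs. In type $\Esf$, the first enumerates Weyl group cosets and solves a linear system obtained from Kostant's theorem \cite{Kos} and the tensor product rules of the symplectic group. In type $\Fsf_4$, the second branches formal characters from $\Sp_{14}$ to $\Sp_6$. Uniqueness in type $\Dsf$ is left as a conjecture and the count in type $\Bsf$ is left open. Both questions are recorded again in the survey \cite{BM}.

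\subsection{The degree of a second order PDE}
Let $M$ be a contact manifold of dimension $2n+1$, and let $M^{(1)}\to M$ be the bundle of Lagrangian subspaces of its contact hyperplanes. A second order PDE is a hypersurface in $M^{(1)}$. In Darboux coordinates $(x^i,u,u_i)$, a dense open subset of each fibre is parameterised by symmetric matrices $U=(u_{ij})$, and the Pl\"ucker coordinates are the minors of $U$ of all orders, including the constant $1$. The PDE has \emph{degree} $d$ if it is cut out in each fibre by a form of degree $d$ in these coordinates.

\subsection{A first look at the results}
Outside type $\Asf$, we show that the dimension of the space of invariant quadratic equations is
\[
\#\{\text{long nodes of the Dynkin diagram}\}-\#\{\text{pairs of adjacent nodes, not both short}\}.
\]
For a simply laced diagram this is the Euler characteristic of a tree, namely $1$, and this replaces the first program. The second is replaced by two elementary lemmas on quartic forms. In types $\Bsf$ and $\Dsf$, restriction to diagonal Hessians gives the invariants of all degrees at once.

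\subsection{Plan of the paper}
Section \ref{sec:main} states the theorem. Section \ref{sec:pre} recalls the invariants of binary forms and computes the degree of The's equation. The proof occupies Section \ref{sec:proof}. Section \ref{sec:disc} relates it to earlier arguments, and Section \ref{sec:pdes} writes down some of the equations.

\section{Description of main results and methods}\label{sec:main}

\subsection{Basic constructions and results}
Let $\g$ be a complex simple Lie algebra of rank $\ell\ge2$, not of type $\Csf$. Thus $\ell\ge3$ in type $\Bsf$, and we take $\ell\ge4$ in type $\Dsf$. Let $G$ be the adjoint group and $X=G/P\subset\PP\g$ the adjoint variety, that is, the closed orbit. The highest coroot defines the contact grading
\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2 .
\]
The contact hyperplane at the origin is $V=\g_{-1}$, of dimension $2n$. The bracket with values in $\g_{-2}\simeq\C$ is a symplectic form $\omega$ on $V$. The group $P$ acts on $V$ through its Levi factor $G_0$, whose semisimple part $H$ preserves $\omega$. The \emph{subadjoint variety} $Y\subset\PP V$ is the union of the closed $G_0$-orbits, and has dimension $n-1$. These standard data are listed below, with $H$ given up to isogeny (see \cite[Sec.~4.2]{CS} and \cite[Sec.~2.2]{The}).
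\begin{center}
\begin{tabular}{l|c|l|l|l}
type & $n$ & $H$ & $V$ & $Y$\\ \hline
$\Asf_\ell$ & $\ell-1$ & $\SL_n$ & $\C^n\oplus\C^{n*}$ & $\PP^{n-1}\sqcup\PP^{n-1}$\\
$\Bsf_\ell$, $\Dsf_\ell$ & $2\ell-3$, $2\ell-4$ & $\SL_2\times\SO_n$ & $\C^2\otimes\C^n$ & $\PP^1\times Q^{n-2}$\\
$\Esf_6$ & $10$ & $\SL_6$ & $\Lambda^3\C^6$ & $\Gr(3,6)$\\
$\Esf_7$ & $16$ & $\mathsf{Spin}_{12}$ & half-spin & spinor variety\\
$\Esf_8$ & $28$ & $\Esf_7$ & $\C^{56}$ & Freudenthal variety\\
$\Fsf_4$ & $7$ & $\Sp_6$ & $\Lambda^3_0\C^6$ & $\LG(3,6)$\\
$\Gsf_2$ & $2$ & $\SL_2$ & $S^3\C^2$ & twisted cubic
\end{tabular}
\end{center}
Here $Q^{n-2}$ is a smooth quadric. In type $\Asf$, the group $G_0$ acts on $V$ through $\GL_n$ and the scalars. In the other types $V$ is irreducible, and $G_0$ is the product of $H$ and a one-dimensional torus acting by scalars.

As in \cite{AGMM}, a \emph{hypersurface} is a nonzero effective divisor, and $\Inv(X,G)$ is the set of $G$-invariant hypersurfaces in $X^{(1)}$. The fibre of The's equation at the origin is the \emph{Lagrangian Chow transform}
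\[
\E_Y=\{L\in\LG(V)\mid \PP L\cap Y\neq\emptyset\}.
\]

\begin{theorem}\label{thm:main}
The lowest degree of an element of $\Inv(X,G)$, the number of elements of that degree, and the degree of $\E_Y$ are as follows.
\begin{center}\normalfont
\fbox{\begin{tabular}{r|cccccccc}
type & $\Asf_\ell$ & $\Bsf_\ell$ & $\Dsf_\ell$ & $\Esf_6$ & $\Esf_7$ & $\Esf_8$ & $\Fsf_4$ & $\Gsf_2$\\ \hline
lowest degree & $1$ & $4$ & $2$ & $2$ & $2$ & $2$ & $4$ & $3$\\
number & $2$ & see below & $1$ & $1$ & $1$ & $1$ & $1$ & $1$\\ \hline
$\deg\E_Y$ & $2$ & $2(n-1)$ & $2(n-1)$ & $42$ & $286$ & $13110$ & $16$ & $3$
\end{tabular}}
\end{center}
In type $\Bsf_\ell$ the elements of degree $4$ form a projective space of dimension $\lfloor\ell/3\rfloor-1$. Thus there is one for $\ell=3,4,5$, and there are infinitely many for $\ell\ge6$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{AGMM} with its two open entries settled and one entry corrected. The degree of $\E_Y$ in type $\Esf_8$ is given there as $13188=2^2\cdot3\cdot7\cdot157$. By formula \eqref{eq:degY} below, this degree has no prime factor larger than $27$.
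\end{remark}

\subsection{Methods}
We take for granted the Borel--Weil theorem, Weyl's character, denominator, dimension and integration formulas \cite{FH}, and Kleiman's theorem that general translates of subvarieties of a complex homogeneous space meet transversally \cite{Kle}. From classical invariant theory we use the invariants of binary forms of degree at most four, and the formula \eqref{eq:q} for the invariant quartic on $\Lambda_0^3\C^6$. No result of \cite{AGMM} is assumed.

\section{Prerequisites}\label{sec:pre}

\subsection{The Pl\"ucker embedding}
The Lagrangian Grassmannian $\LG(V)\subset\PP\Lambda^nV$ has dimension $\binom{n+1}2$, and its Picard group is generated by $\OO(1)$. Hence its hypersurfaces of degree $d$ are the points of $\PP\Gamma_d$, where
\[
\Gamma_d=\Gamma(\LG(V),\OO(d)).
\]
By Borel--Weil, $\Gamma_d$ is the irreducible $\Sp(V)$-module of highest weight $(d,\dots,d)$, so it consists of restrictions of forms of degree $d$ on $\Lambda^nV$. For $f\in\Gamma_d$ and pairwise $\omega$-orthogonal vectors $v_i$, we write $f(v_1,\dots,v_n)$ for the value of $f$ on $v_1\wedge\dots\wedge v_n$.

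\subsection{Binary forms}
Let $\Bin(d,m)$ be the space of $\SL_2$-invariant forms of degree $m$ on $S^d\C^2$. Polarising such a form and evaluating it on $\xi_1^d,\dots,\xi_m^d$ identifies $\Bin(d,m)$ with the space of symmetric $\SL_2$-invariant polynomials in $\xi_1,\dots,\xi_m\in\C^2$ that are homogeneous of degree $d$ in each vector. Classically \cite{Olv}, for $d\le4$ the algebra $\bigoplus_m\Bin(d,m)$ is a polynomial algebra, with generators of the following degrees:
\begin{equation}\label{eq:binary}
d=1:\ \text{none};\qquad d=2:\ 2;\qquad d=3:\ 4;\qquad d=4:\ 2\text{ and }3.
\end{equation}

\subsection{The Lagrangian Chow transform}\label{ss:chow}
Here we obtain the last row of Theorem \ref{thm:main} outside type $\Asf$. As in \cite[Sec.~5.2]{AGMM}, we intersect $\E_Y$ with a line.

\begin{lemma}\label{lem:chow}
If $\g$ is not of type $\Asf$, then $\E_Y$ is an irreducible hypersurface of degree $\deg Y$.
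\end{lemma}

\begin{proof}
The Lagrangians containing a given isotropic $k$-plane form a Lagrangian Grassmannian of dimension $\binom{n-k+1}2$. So $\E_Y$ is closed and irreducible, of dimension at most $n-1+\binom n2=\binom{n+1}2-1$. As $Y$ is irreducible and spans $V$, the $\omega$-orthogonal pairs in $Y\times Y$ form a set of dimension at most $2n-3$. Hence the set $Z$ of Lagrangians containing two distinct points of $Y$ has dimension at most $2n-3+\binom{n-1}2=\binom{n+1}2-2$.

Let $K\subset V$ be a general isotropic subspace of dimension $n-1$. The Lagrangians between $K$ and $K^\perp$ form a line $\Lambda\subset\LG(V)$. Apply Kleiman's theorem to $\Sp(V)$ acting on $\PP V$ and on $\LG(V)$. It shows that $\PP K$ misses $Y$, that $\PP K^\perp$ meets $Y$ in $\deg Y$ distinct points, and that $\Lambda$ misses $Z$ and is transverse to $\E_Y$. Therefore $y\mapsto K+y$ is a bijection from $Y\cap\PP K^\perp$ onto $\Lambda\cap\E_Y$, and the claim follows.
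\end{proof}

The twisted cubic has degree $3$, and $\PP^1\times Q^{n-2}$ has degree $2(n-1)$. In the other cases we use the leading term of Weyl's dimension formula (see \cite{GW}):
\begin{equation}\label{eq:degY}
\deg Y=(n-1)!\prod_\alpha\frac{(\lambda,\alpha)}{(\rho_H,\alpha)} .
\end{equation}
Here $\lambda$ is the highest weight of $V$, $\rho_H$ is half the sum of the positive roots of $H$, and $\alpha$ runs over the positive roots of $H$ not orthogonal to $\lambda$. In type $\Fsf_4$ we have $\lambda=(1,1,1)$ and $\rho_H=(3,2,1)$, so
\[
\deg Y=6!\cdot\tfrac13\cdot\tfrac12\cdot1\cdot\tfrac25\cdot\tfrac24\cdot\tfrac23=16 .
\]
In type $\Esf$ each factor is the inverse of the height of $\alpha$. Put $a=2,4,8$ for $\Esf_6,\Esf_7,\Esf_8$. The heights form the three strings $\{1,\dots,2a+1\}$, $\{\frac a2+1,\dots,\frac{3a}2+1\}$ and $\{a+1\}$, so the degrees are
\[
\frac{9!}{5!\,4!\cdot3}=42,\qquad\frac{15!\,2!}{9!\,7!\cdot5}=286,\qquad\frac{27!\,4!}{17!\,13!\cdot9}=13110 .
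\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Reformulation}
Since $X^{(1)}=G\times^P\LG(V)$, taking the fibre at the origin identifies $\Inv(X,G)$ with the set of $G_0$-invariant hypersurfaces in $\LG(V)$. Scalars act trivially on $\LG(V)$, so outside type $\Asf$ we may replace $G_0$ by $H$. An $H$-invariant hypersurface of degree $d$ is an $H$-stable line in $\Gamma_d$, and $H$ has no nontrivial characters. Thus, outside type $\Asf$, the elements of degree $d$ in $\Inv(X,G)$ are the points of $\PP R_d$, where
\[
R_d=(\Gamma_d)^H .
\]

\subsection{Strategy}
In types $\Asf$, $\Gsf_2$, $\Bsf$ and $\Dsf$ we find all the invariants. We then compute $\dim R_1$ and $\dim R_2$ uniformly, which settles type $\Esf$. In type $\Fsf_4$ it remains to show that $\dim R_4=1$, and we prove the two inequalities separately.

\subsection{Proof of Theorem \ref{thm:main} in type $\Asf$}
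The transforms of the two components of $Y$ consist of the Lagrangians that meet $\C^n$, respectively $\C^{n*}$, nontrivially. They are distinct invariant hyperplane sections, and are irreducible because they have degree $1$. Their union $\E_Y$ has degree $2$. Its complement consists of the graphs of the nondegenerate symmetric maps $\C^n\to\C^{n*}$, which form a single $\GL_n$-orbit. Hence there is no other irreducible invariant hypersurface.

\subsection{Proof of Theorem \ref{thm:main} in type $\Gsf_2$}
We repeat the short argument of \cite{AGMM}. Here $\Lambda^2V=\C\oplus S^4\C^2$, and $\LG(V)$ is an invariant quadric hypersurface in $\PP S^4\C^2$. By \eqref{eq:binary} the invariants of binary quartics form a ring $\C[I_2,I_3]$, so this quadric is $\{I_2=0\}$. By complete reducibility $\bigoplus_dR_d=\C[I_2,I_3]/(I_2)$, which is freely generated by one cubic.

\subsection{Proof of Theorem \ref{thm:main} in types $\Bsf$ and $\Dsf$}

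\begin{proposition}\label{pro:BD}
In types $\Bsf$ and $\Dsf$ we have $R_d\simeq\Bin(d,n)$ for all $d$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $\C^n$. For an $\SO_n$-invariant $f\in\Gamma_d$ put
\[
\bar f(\xi_1,\dots,\xi_n)=f(\xi_1\otimes e_1,\dots,\xi_n\otimes e_n),\qquad\xi_i\in\C^2 .
\]
This polynomial is homogeneous of degree $d$ in each $\xi_i$. It is symmetric, because the rotation $e_i\mapsto e_j$, $e_j\mapsto-e_i$ acts on $\bigwedge_k(\xi_k\otimes e_k)$ by exchanging $\xi_i$ and $\xi_j$. The map $f\mapsto\bar f$ is $\SL_2$-equivariant, so it suffices to show that it is a bijection onto the space of all symmetric polynomials of this multidegree.

Fix a basis $a,b$ of $\C^2$. The graphs $\{a\otimes v+b\otimes Uv\mid v\in\C^n\}$ of symmetric matrices $U$ are dense in $\LG(V)$, and $\SO_n$ acts on them by conjugating $U$. A symmetric matrix with distinct eigenvalues is diagonalised by an element of $\SO_n$. Hence $\bar f=0$ implies $f=0$.

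Conversely, let $\varphi$ be symmetric of multidegree $(d,\dots,d)$. Then $\varphi(a+t_1b,\dots,a+t_nb)$ is symmetric and of degree at most $d$ in each $t_i$. It is therefore a polynomial of total degree at most $d$ in the elementary symmetric functions. Replace the $k$-th of these by the sum $c_k(U)$ of the principal $k\times k$ minors of $U$, and homogenise with $c_0=1$. The result is an $\SO_n$-invariant $f\in\Gamma_d$ with $\bar f=\varphi$.
\end{proof}

Now read off \eqref{eq:binary}. In type $\Dsf$ the number $n$ is even, so $R_1=0$ and $\dim R_2=1$. In type $\Bsf$ the number $n=2\ell-3$ is odd, so $R_1=R_2=R_3=0$ and
\[
\dim R_4=\#\{(i,j)\in\Z_{\ge0}^2\mid 2i+3j=2\ell-3\}=\lfloor\ell/3\rfloor ,
\]
the solutions being given by $j=2k-1$ with $1\le k\le\ell/3$.

\subsection{Computing the space of quadric invariants}
Assume that $\g$ is not of type $\Asf$. Let $W$ be its Weyl group, $\gamma$ its highest root and $\rho$ half the sum of its positive roots. Let $N_k$ be the number of long roots $\alpha$ whose coroot has height $\langle\rho,\alpha^\vee\rangle=k$. In the simply laced case all roots count as long.

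\begin{proposition}\label{pro:quadrics}
We have $R_1=0$ and $\dim R_2=N_1-N_2$.
\end{proposition}

Let $x_1^{\pm1},\dots,x_n^{\pm1}$ be the eigenvalues of an element of $\Sp(V)$. Define virtual characters $p_k$ of $\Sp(V)$ by
\[
p(t)=(t-t^{-1})\prod_{i=1}^n(t+t^{-1}-x_i-x_i^{-1})=\sum_{k\in\Z}p_kt^k .
\]
They are self-dual, and $p_0=0$, $p_{n+1}=1$. The point is that $p(t)$ is a quotient of Weyl denominators in two ways: for a pair of symplectic groups, and for the pair $H\subset G$.

\begin{lemma}\label{lem:char}
We have $\ch\Gamma_1=(-1)^np_1$ and $\ch\Gamma_2=p_1^2+p_1p_3-p_2^2$.
\end{lemma}

\begin{proof}
Consider the Vandermonde determinant
\[
\Delta(z_1,\dots,z_m)=\det(z_i^j-z_i^{-j})_{1\le i,j\le m}=\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_j+z_j^{-1}-z_i-z_i^{-1}).
\]
Weyl's character formula says that $\Delta(x)\ch\Gamma_d=\det(x_i^{j+d}-x_i^{-j-d})_{1\le i,j\le n}$. Expand the determinants $\Delta(x,t)$ and $\Delta(x,s,t)$ along their last row and their last two rows, respectively. This shows that $(-1)^n\ch\Gamma_1$ is the coefficient of $t$ in $\Delta(x,t)/\Delta(x)=p(t)$, and that $\ch\Gamma_2$ is the coefficient of $st^2$ in
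\[
\Delta(x,s,t)/\Delta(x)=p(s)\,p(t)\,(t+t^{-1}-s-s^{-1}).
\]
The latter coefficient is $p_1(p_1+p_3)-(p_0+p_2)p_2$.
\end{proof}

\begin{lemma}\label{lem:orth}
For $j,k>0$, the multiplicity of the trivial character of $H$ in $p_jp_k$ is $N_k$ if $j=k$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The positive roots of $\g$ are those of $H$, the root $\gamma$, and the roots $\frac12\gamma\pm\mu_i$ of $\g_1$. Here $\pm\mu_1,\dots,\pm\mu_n$ are the weights of $H$ on $V$, and they lie in the weight space $\gamma^\perp$ of $H$. Put $t=e^{\gamma/2}$ and $x_i=e^{\mu_i}$. In the Weyl denominator $\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$ of $\g$, the root $\gamma$ contributes $t-t^{-1}$, and the pair $\frac12\gamma\pm\mu_i$ contributes $t+t^{-1}-x_i-x_i^{-1}$. So this denominator equals $\Theta\,p(t)$, where $\Theta$ is the Weyl denominator of $H$. The coefficient of $t^k$ in the denominator formula for $\g$ is thus
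\begin{equation}\label{eq:den}
\Theta\,p_k=\sum_{w\in W,\ \langle w\rho,\gamma^\vee\rangle=k}\sgn(w)\,e^{w\rho-k\gamma/2}.
\end{equation}
The exponents in this sum are distinct, and all have squared length $|\rho|^2-k^2|\gamma|^2/4$.

Let $W_H$ be the Weyl group of $H$. By Weyl's integration formula, the required multiplicity is $1/|W_H|$ times the scalar product of the coefficient vectors of $\Theta p_j$ and $\Theta p_k$. For $j\ne k$ the exponents have different lengths, so the product vanishes. For $j=k$ it is the number of $w\in W$ with $\langle\rho,w^{-1}\gamma^\vee\rangle=k$. This number is $|W_H|N_k$, because $W$ is transitive on long roots and $W_H$ is the stabiliser of $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:quadrics}]
Apply Lemma \ref{lem:orth} to $\ch\Gamma_1=(-1)^np_1p_{n+1}$ and to $\ch\Gamma_2=p_1^2+p_1p_3-p_2^2$.
\end{proof}

\subsection{Types $\Esf_6$, $\Esf_7$, $\Esf_8$}
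The coroots of height one are the simple coroots. Those of height two are the sums of two adjacent simple coroots. The Dynkin diagram is a tree with $\ell$ nodes, so $N_1=\ell$ and $N_2=\ell-1$. Hence $R_1=0$ and $\dim R_2=1$.

\subsection{Type $\Fsf_4$: uniqueness}
In any root system, the sum of two adjacent simple coroots is a reflection of the shorter one. It is therefore the coroot of a long root exactly when at least one of the two nodes is long. For $\Fsf_4$ this gives $N_1=N_2=2$, so $R_2=0$. Moreover $-1\in\Sp_6$ acts on $\Gamma_d$ by $(-1)^{7d}$, so $R_1=R_3=0$. It remains to prove that $\dim R_4=1$.

Let $E=\C^3$, with basis $e_1,e_2,e_3$.

\begin{lemma}\label{lem:ternary}
Up to scale, there is at most one nonzero $\SL(E)$-invariant form $\phi$ of degree $6$ on $S^4E$ that vanishes on all squares of elements of $S^2E$.
\end{lemma}

\begin{proof}
Polarise $\phi$ and put $F(\eta_1,\dots,\eta_6)=\phi(\eta_1^4,\dots,\eta_6^4)$ for $\eta_i\in E$. This polynomial is symmetric, invariant and quartic in each vector, and it determines $\phi$.

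Invariance under $\diag(\tau^{-2},\tau,\tau)$ and homogeneity show that $F(e_1,e_1,\eta_3,\dots,\eta_6)$ is unchanged when $\diag(\tau^{-3},1,1)$ is applied to $\eta_3,\dots,\eta_6$. So it depends only on their images in $E/\C e_1$, and defines an element of $\Bin(4,4)$. This space is one-dimensional by \eqref{eq:binary}. It is thus enough to show that $\phi=0$ when this element vanishes.

In that case $F$ vanishes whenever two arguments coincide. Differentiating $F(\eta,\eta,\dots)=0$ and using symmetry, we see that it vanishes there to second order. For general $\eta_2,\dots,\eta_6$, the quartic form $F(\,\cdot\,,\eta_2,\dots,\eta_6)$ therefore vanishes doubly at five points of a smooth conic. By B\'ezout's theorem it is divisible by the equation of the conic. The quotient still vanishes at the five points, so it is a multiple of that equation too. The equation of the conic is $\delta(\,\cdot\,,\eta_2,\dots,\eta_6)$, where $\delta=\det(\eta_1^2,\dots,\eta_6^2)$ in the monomial basis of $S^2E$. Hence the symmetric rational function $F/\delta^2$ is independent of $\eta_1$, and so is a constant $\kappa$.

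Finally, let $Q$ be the average of $\eta^4$ over the real unit sphere $\mathbb S$. Being rotation invariant, $Q$ is a multiple of the square $(e_1^2+e_2^2+e_3^2)^2$. Thus
\[
0=\phi(Q)=\int_{\mathbb S^6}F=\kappa\int_{\mathbb S^6}\delta^2 ,
\]
where $\mathbb S^6$ is the product of six copies of $\mathbb S$. Since $\delta$ is real and not identically zero there, $\kappa=0$.
\end{proof}

\begin{proposition}\label{pro:upper}
In type $\Fsf_4$ we have $\dim R_4\le1$.
\end{proposition}

\begin{proof}
Write $\C^6=E^*\oplus E$, and let $\C^\times\subset\Sp_6$ act on the summands with weights $1$ and $-1$. Then $V=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3}$. The line $V_3=\Lambda^3E^*$ is a point of $Y$, and as $\SL(E)$-modules $V_1\simeq S^2E$ and $V_{-1}\simeq V_1^*$. Choose a generator $v_0$ of $V_3$ and a basis $v_1,\dots,v_6$ of $V_{-1}$. For $f\in R_4$ and $A\in S^2V_1$, viewed as a symmetric map $V_{-1}\to V_1$, put
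\[
\varphi(A)=f(v_0,\,v_1+Av_1,\,\dots,\,v_6+Av_6).
\]
This is an $\SL(E)$-invariant polynomial with the following four properties.

\emph{(i) It determines $f$.} The Lagrangians used in its definition are dense among those containing $V_3$. If $\varphi=0$, then by invariance $f$ vanishes on $\E_Y$. This hypersurface has degree $16>4$ by Subsection \ref{ss:chow}, so $f=0$.

\emph{(ii) It is homogeneous of degree $6$.} An element $\tau\in\C^\times$ sends $v_0$ to $\tau^3v_0$ and $v_i+Av_i$ to $\tau^{-1}(v_i+\tau^2Av_i)$. Hence $\varphi(A)=\tau^{-12}\varphi(\tau^2A)$.

\emph{(iii) It factors through the multiplication map $S^2(S^2E)=S^4E\oplus S^2E^*\to S^4E$.} Let $\mathfrak n\simeq S^2E^*$ be the weight $2$ part of $\mathfrak{sp}_6$. For $\nu\in\mathfrak n$, the element $\exp\nu$ fixes $v_0$ and sends $v_i+Av_i$ to $v_i+Av_i+\nu v_i$ modulo $V_3$. So $\varphi$ is invariant under translation by the image of the equivariant map $\mathfrak n\to S^2V_1$, $\nu\mapsto\nu|_{V_{-1}}$. This map is nonzero, since otherwise $V_{-1}\oplus V_{-3}$ would be a submodule of $V$. Its image is therefore the summand $S^2E^*$.

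\emph{(iv) It vanishes at $A=s\otimes s$ for all $s\in S^2E$.} Such an $A$ has rank at most one, so the minors of $tA$ have degree at most $1$ in $t$. Thus $\varphi(tA)=t^6\varphi(A)$ has degree at most $4$ in $t$, which forces $\varphi(A)=0$.

By (i)--(iv), $R_4$ embeds in the space of forms considered in Lemma \ref{lem:ternary}.
\end{proof}

\subsection{Type $\Fsf_4$: existence}
Let $q_1,\dots,q_n$ be quartic forms in $z_1,\dots,z_n$, regarded as symmetric $4$-linear forms on $\C^n$ with its standard basis $e_1,\dots,e_n$. The polarisation of Cayley's first hyperdeterminant is
\[
\Det(q_1,\dots,q_n)=\sum_{\sigma_1,\dots,\sigma_4\in S_n}\sgn(\sigma_1\sigma_2\sigma_3\sigma_4)\prod_{i=1}^nq_i(e_{\sigma_1i},e_{\sigma_2i},e_{\sigma_3i},e_{\sigma_4i}).
\]
It is multilinear and symmetric, and for linear forms $l_i=\sum_ja_{ij}z_j$ it satisfies
\begin{equation}\label{eq:Det}
\Det(l_1^4,\dots,l_n^4)=\det(a_{ij})^4 .
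\end{equation}
For a quartic form $q$ on $V$ put
\[
f_q(v_1,\dots,v_n)=\Det(q_v,\dots,q_v),\qquad q_v(z)=q(z_1v_1+\dots+z_nv_n).
\]
Writing $q$ as a sum of fourth powers and using \eqref{eq:Det}, we see that $f_q$ is a quartic form in $v_1\wedge\dots\wedge v_n$. So $f_q\in R_4$ if $q$ is $H$-invariant. This candidate was proposed in \cite[Sec.~4.2]{AGMM} and used there in types $\Bsf$ and $\Dsf$. The difficulty is to show that it does not vanish on $\LG(V)$. Since $4=5-1$, a theorem of Glynn \cite{Gly98} disposes of all the signs. We include its proof (cf.~\cite{Len}).

\begin{lemma}[Glynn]\label{lem:glynn}
Let $m_1,\dots,m_n$ be quartic monomials. Then $\Det(m_1,\dots,m_n)$ vanishes unless $m_1\cdots m_n=(z_1\cdots z_n)^4$. In that case it lies in $\Z[\frac16]$ and is congruent to $1$ modulo $5$.
\end{lemma}

\begin{proof}
Let $c(m)$ be the multinomial coefficient of a quartic monomial $m$; it divides $24$. The $4$-linear form of $m$ equals $1/c(m)$ on the quadruples of basis vectors that spell $m$, and $0$ on the others. This gives everything except the congruence.

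Let $k=\overline{\mathbb F}_5$. The ideal $(z_1^5,\dots,z_n^5)\subset k[z_1,\dots,z_n]$ is stable under $\GL_n(k)$. The part of degree $4n$ of the quotient is the line spanned by $(z_1\cdots z_n)^4$. The group acts on this line by a character of degree $4n$, which must be $\det^4$. Hence, as polynomials in the $a_{ij}$ modulo $5$, the coefficient of $(z_1\cdots z_n)^4$ in $l_1^4\cdots l_n^4$ equals $\det(a_{ij})^4=\Det(l_1^4,\dots,l_n^4)$. Comparing the coefficients of $\prod_im_i(a_{i1},\dots,a_{in})$ gives
\[
\prod_ic(m_i)\equiv\Det(m_1,\dots,m_n)\prod_ic(m_i)\pmod5 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:lower}
In type $\Fsf_4$ we have $R_4\ne0$.
\end{proposition}

\begin{proof}
Use the standard coordinates $(a,S,T,b)$ on $V=\Lambda_0^3\C^6$, where $a,b\in\C$ and $S,T$ are symmetric $3\times3$ matrices. In them, $Y$ is the closure of the set of points $[1:S:S^\#:\det S]$, with $\#$ denoting the cofactor matrix. The classical $\Sp_6$-invariant quartic is
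\begin{equation}\label{eq:q}
q=(ab-\tr ST)^2+4a\det T+4b\det S-4\tr(S^\#T^\#);
\end{equation}
see \cite[p.~108]{SK} or \cite[Sec.~2.4]{IR}. The fourteen coordinates have distinct weights, and $\omega$ pairs only opposite weights: $a$ with $b$, and $S_{ij}$ with $T_{ij}$. Hence the following subspace, with coordinates $s,x_1,x_2,x_3,y_1,y_2,y_3$, is Lagrangian:
\[
a=b=s,\qquad S=\diag(x_1,x_2,x_3),\qquad T=\begin{pmatrix}0&y_3&y_2\\y_3&0&y_1\\y_2&y_1&0\end{pmatrix}.
\]
The restriction of $q$ to it is
\[
s^4+8\,sy_1y_2y_3+4\,sx_1x_2x_3+4\,x_2x_3y_1^2+4\,x_1x_3y_2^2+4\,x_1x_2y_3^2 .
\]
Evaluate $f_q$ on the coordinate basis by multilinearity. By Lemma \ref{lem:glynn}, a term can be nonzero only if the product of its seven monomials contains each variable four times. If the six monomials above are used $h,i,j,r_1,r_2,r_3$ times, this means
\[
4h+i+j=4,\qquad i+2r_k=4,\qquad j+r_1+r_2+r_3-r_k=4\qquad(k=1,2,3).
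\]
So the $r_k$ have a common value $r$, with $i=j=4-2r$ and $h=r-1$. The only solutions are $(1,0,0,2,2,2)$ and $(0,2,2,1,1,1)$. Let $D_1$ and $D_2$ be the values of $\Det$ on these two collections of monomials. The value of $f_q$ is then
\[
7!\left(\frac{4^6}{2!\,2!\,2!}\,D_1+\frac{8^2\cdot4^5}{2!\,2!}\,D_2\right)=7!\cdot2^9\,(D_1+32D_2).
\]
By Lemma \ref{lem:glynn}, $D_1+32D_2\equiv33\not\equiv0\pmod 5$. So this rational number is nonzero, and $f_q\neq0$ in $R_4$.
\end{proof}

Propositions \ref{pro:upper} and \ref{pro:lower} give $\dim R_4=1$. This completes the proof of Theorem \ref{thm:main}.

\section{Further discussion}\label{sec:disc}

\subsection{Relation to earlier arguments}
The reduction to the spaces $R_d$ comes from \cite{AGMM}, as does the idea of expressing $\Gamma_2$ through products of fundamental modules. Up to sign, $p_k$ is the character of the primitive part of $\Lambda^{n+1-k}V$. So Lemma \ref{lem:char} is a case of the symplectic Giambelli formula \cite[Sec.~24.2]{FH}, and \eqref{eq:den} is the character form of Kostant's theorem. Dividing the Weyl denominator by that of a subgroup of equal rank is the device of Gross, Kostant, Ramond and Sternberg \cite{GKRS}. What removes the computation is Lemma \ref{lem:orth}: only the number of irreducible constituents is needed, and that is a count of roots.

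The Lagrangians spanned by the vectors $\xi_i\otimes e_i$ serve as test points in \cite{AGMM}. Proposition \ref{pro:BD} shows that they detect all the invariants. Lemma \ref{lem:ternary} also follows from the known fact that ternary quartics have two independent invariants of degree six, one being the catalecticant (see \cite{Dix}). Proving that a signed sum is nonzero by means of Lemma \ref{lem:glynn} follows Glynn's work on the Alon--Tarsi conjecture \cite{Gly10}.

\subsection{A consistency check}
Proposition \ref{pro:quadrics} also applies where we argued directly. It gives $\dim R_2=\ell-(\ell-1)=1$ in type $\Dsf_\ell$, which is a second proof of the uniqueness conjecture. It gives $(\ell-1)-(\ell-1)=0$ in type $\Bsf_\ell$ and $1-1=0$ in type $\Gsf_2$, as it should.

\section{Explicit invariant PDEs}\label{sec:pdes}

The Heisenberg group $\exp(\g_{-2}\oplus\g_{-1})$ acts simply transitively on an open subset of $X$. A symplectic basis $v_i,v^i$ of $V$ gives Darboux coordinates there, in which $\partial_{x^i}+u_i\partial_u$ and $\partial_{u_i}$ are the corresponding left-invariant fields. The PDE defined by $f\in R_d$ is then
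\[
f\Big(v_1+\sum_ju_{1j}v^j,\ \dots,\ v_n+\sum_ju_{nj}v^j\Big)=0 .
\]

\subsection{The cases $\Bsf$ and $\Dsf$}
The proof of Proposition \ref{pro:BD} shows that the invariant PDEs are exactly the equations
\[
J\big(\det(s\,\mathrm{Id}+tU)\big)=0,
\]
where $J$ is a nonconstant homogeneous invariant of binary forms of degree $n$ in $(s,t)$. In type $\Dsf$ the lowest degree equation is
\[
\sum_{k=0}^n(-1)^k\binom nk^{-1}c_k(U)\,c_{n-k}(U)=0 .
\]
In type $\Bsf_3$ it is the vanishing of the discriminant of a cubic: the Hessian has a repeated eigenvalue.

\subsection{The case $\Fsf_4$}
The unique equation of degree four is $f_q=0$. It says that Cayley's first hyperdeterminant of the quartic \eqref{eq:q}, restricted to the graph of the Hessian, is zero.

\end{document}
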